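# The energy limit of an optical tweezer accelerator for thermal atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much energy per unit length a Gaussian laser tweezer can give to a prescribed fraction of a thermal cloud. For classical, noninteracting atoms moving along a guide, we prove that no steering, power modulation or splitting of the beam sustains a given acceleration for a larger phase-space area than uniform acceleration does. The result holds for accelerations above 0.744 of the single-atom maximum. It fixes the optimal energy of a long collider and the shortest time for long-distance transport, with a thermal correction that scales as temperature to the power 4/5.

---

A collider is judged by the energy it reaches and by the number of particles it delivers at that energy. Following experiments with magnetic traps [1,2], Rakonjac *et al.* [3] built a collider for ultracold atoms from steerable optical tweezers. For atoms of mass $m$ in a beam of depth $U_0$ and waist $w_0$, they gave the largest supportable acceleration, and the velocity reached by a linear ramp up to it over a distance $d$, as

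$$a_{\max}=\frac{2U_0}{mw_0}e^{-1/2},\qquad v_f=\sqrt{3a_{\max}d/2}.\tag{1}$$

Optical colliders have since reached 1.8 mK [4], and tweezers have been used to throw single atoms [5]. Equation (1), however, describes an atom at the steepest point of the potential. Thermal motion lowers the usable acceleration, as was recognized for optical conveyor belts [6]. For a uniformly accelerated well, the trapped phase-space area is the familiar "bucket" of accelerator physics [7]. Many other drives have been designed, using shortcuts to adiabaticity [8,9] and numerical optimal control at finite temperature [10,11]. The most recent designs are compared with the peak force, or with its average over a wave packet of given width [12,13]. To our knowledge, none of this work gives a sharp limit on what an *arbitrary* drive can do with a thermal cloud. In particular, it leaves open whether dynamical focusing could hold more atoms near the steepest point than the bucket does.

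In this Letter, we show that it cannot, throughout the upper quarter of the range of accelerations. We construct a weighted centroid of the cloud whose acceleration is bounded at every instant by a function of the cloud's phase-space area alone. The bound uses the full Gaussian potential, and the uniformly accelerated beam attains it. This replaces Eq. (1) by an optimal relation between energy, yield and temperature.

We begin by specifying the model. The atoms are classical and noninteracting, and they move along the guide axis $x$. We measure length in units of $w_0/2$, energy in units of $U_0$ and mass in units of $m$. A beam centered at $\xi$ exerts the force $f(\xi-x)$, where $f(y)=ye^{-y^2/2}$, so that $a_{\max}=f(1)=e^{-1/2}$. By a *drive* we mean any force

$$F(x,t)=\int f(\xi-x)\,\nu_t(d\xi),\qquad \nu_t\ge0,\quad \nu_t(\mathbb R)\le1,\tag{2}$$

that is piecewise continuous in $t$. This allows arbitrarily fast beam motion, power modulation, and division of the available power among any number of beams.

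For a single beam at $\xi=at^2/2$, with $0<a<a_{\max}$, the lag $y=\xi-x$ obeys $\ddot y=a-f(y)$. Let $y_2>1$ solve $f(y_2)=a$, and let $y_1<1$ be the other zero of $W(y)=\int_y^{y_2}[f(s)-a]\,ds$. The bucket is the region $y_1<y<y_2$, $|\dot y|<c(y)$, where $c=\sqrt{2W}$. Its area

$$A(a)=2\int_{y_1}^{y_2}c\,dy\tag{3}$$

decreases continuously to zero as $a\to a_{\max}$. The bucket lies entirely behind the beam center, $y_1\ge0$, exactly when $W(0)\le0$, that is, when $e^{y_2^2/2}\le1+y_2^2$. This is equivalent to $y_2^2\le2.5128\ldots$, or

$$a\ge a_c\approx0.744\,a_{\max}.\tag{4}$$

Our main result is the following. *Let $a_c\le a<a_{\max}$ and $v_0\ge0$. Let $S$ be any set of initial conditions of area at least $A(a)$ on which $v(0)\le v_0$. Then, for every drive and every $T>0$,*

$$\inf_S v(T)\le v_0+aT,\qquad \inf_S x(T)\le \sup_S x(0)+v_0T+\tfrac12aT^2.\tag{5}$$

*If these atoms stay within a fixed interval of length $d$ up to time $T$, then also*

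$$\inf_S v(T)\le\sqrt{v_0^2+2ad}.\tag{6}$$

The atoms filling the bucket have area $A(a)$ and satisfy $|v-at|\le\max c<1/2$ at all times. The constant $a$ in Eqs. (5) and (6) therefore cannot be lowered.

To prove the result, we first construct a weight from the bucket. For $y_1<y<y_2$, define

$$\tau=\int_{y_1}^{y}\frac{ds}{c(s)},\qquad \psi=\frac{\tau}{c},\qquad b=c+\tau(f-a).\tag{7}$$

Here $\tau$ is the travel time along the separatrix. From $cc'=a-f$ we obtain

$$b'=\tau f',\qquad \psi'=b/c^3.\tag{8}$$

Since $\tau$ diverges only logarithmically at $y_2$, the function $b$ vanishes at both ends. It increases for $y<1$ and decreases for $y>1$, so it is positive and $\psi$ is increasing. Integration by parts gives $\int\tau(f-a)\,dy=\frac12\int c\,dy$. Hence $\int b\,dy=\frac32\int c\,dy$ and

$$\int_{y_1}^{y_2}\left(\tau f-\tfrac13b\right)dy=a\int_{y_1}^{y_2}\tau\,dy.\tag{9}$$

We split the force as $f=g+r$, where $r=b/\tau>0$ and $g=a-1/\psi$ is increasing. We claim that $g>0$ and that the ratio $\lambda=r/g$ obeys

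$$\lambda\le2,\qquad \lambda y^2\le3.\tag{10}$$

First let $y\le1$. The function $W$ is concave on $[y_1,1]$ and vanishes at $y_1$. It follows that

$$\frac{\tau(y)}{\sqrt{y-y_1}}=\int_0^1\left[\frac{2W\big(y_1+s(y-y_1)\big)}{y-y_1}\right]^{-1/2}ds$$

is nondecreasing. Because $y_1\ge0$, this gives $\tau(s)\le\tau(y)\sqrt{s/y}$ for $y_1\le s\le y$. Equation (8) then yields $r\le\int_0^y\sqrt{s/y}\,f'(s)\,ds$, and an integration by parts gives

$$g(y)\ge\frac y2\int_0^1\sqrt s\,e^{-s^2y^2/2}\,ds\ge\frac{f(y)}3.$$

This proves Eq. (10) for $y\le1$. It also shows that $g(1)\ge\frac12\int_0^1\sqrt s\,(1-s^2/2)\,ds=11/42$, so $g>1/4$ for all $y\ge1$. On the other hand,

$$\frac f3\le\frac1{3\sqrt e}<\frac14,\qquad \frac{y^2f}{3+y^2}=\frac{y}{3+y^2}\,y^2e^{-y^2/2}\le\frac1{2\sqrt3}\cdot\frac2e<\frac14.$$

Thus $3g\ge f$ and $(3+y^2)g\ge y^2f$, which is Eq. (10) for $y\ge1$.

Next we compare an atom at lag $y$ in the bucket with an atom at an arbitrary real lag $Y$. We use a verification function, as in the sufficiency proofs of the calculus of variations. Put

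$$u=y^2,\qquad z=\frac{\max(Y,0)}{y},\qquad p(z)=e^{u(1-z^2)/2},$$

$$G(y,Y)=y\gamma,\qquad \gamma=\int_1^z s^np(s)\,ds,\tag{11}$$

with $n=1$ for $z\ge1$ and $n=4/3$ for $z<1$. Equivalently, $G=\int_y^{\max(Y,0)}(s/y)^ne^{(y^2-s^2)/2}ds$. This function is continuously differentiable, with

$$G_Y=z^np\ge0,\qquad G_y=-1+(u-n)\gamma.$$

It also satisfies $|G|\le C/y$ for an absolute constant $C$. The inequality we need is

$$R\equiv f(y)-f(Y)+f'(y)G+r\left(G_y+\tfrac43G_Y^{3/4}-\tfrac13\right)\ge0.\tag{12}$$

Using $f(Y)\le zp\,f(y)$, $f'(y)G=(1-u)\gamma f(y)$ and $f(y)=g+r$, we find $R\ge g\,(Q_1+\lambda Q_2)$, where

$$Q_1=1-zp+(1-u)\gamma,\qquad Q_2=\tfrac43(z^np)^{3/4}-\tfrac13-zp+(1-n)\gamma.$$

For $z\ge1$ we have $p\le1$ and $\gamma=(1-p)/u$, so that

$$Q_1=\frac{1-p+p\ln p}{u}+\frac p2(z-1)^2,\qquad Q_2=-D(zp),$$

with $D(q)=\frac13+q-\frac43q^{3/4}$. The function $D$ decreases to zero on $[0,1]$. For $q\ge1$ it obeys $D\le(q-1)^2/8$, since $D'(1)=0$ and $D''\le1/4$ there. Moreover,

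$$1-p+p\ln p-3D(p)=4p\left(p^{-1/4}-1-\ln p^{-1/4}\right)\ge0.$$

If $zp\le1$, Eq. (10) gives $\lambda D(zp)\le3D(p)/u\le Q_1$. If $zp>1$, then $zp-1\le p(z-1)$, and $\lambda D(zp)\le p(z-1)^2/4\le Q_1$. In both cases Eq. (12) holds.

For $0\le z<1$, we note that $Q_1=Q_2=0$ at $z=1$ and differentiate at fixed $y$:

$$-\frac1p\frac{\partial(Q_1+\lambda Q_2)}{\partial z}=\left(1-\frac\lambda3\right)(1-z^{4/3})+u(z^{4/3}-z^2)+\lambda\left(\frac43-uz^2\right)(1-p^{-1/4}).$$

The first term is nonnegative. The second is at least $uz^2(1-z^2)/3$, because $z^{-2/3}-1\ge(1-z^2)/3$. In the third term, $0\le1-p^{-1/4}\le u(1-z^2)/8$, while $u\le y_2^2<8/3$ gives $\frac43-uz^2\ge-\frac43z^2$. Since $\lambda\le2$, the third term is at least $-uz^2(1-z^2)/3$. The sum is therefore nonnegative, so $Q_1+\lambda Q_2\ge0$. This completes the proof of Eq. (12).

We now turn to the dynamics under an arbitrary drive. Fix a small $\delta>0$. Let $h(x,v,t)$ be a smooth, compactly supported phase-space density carried by the flow, with $0\le h\le1$ and $\iint h\,dx\,dv=A(a)-2\delta$. Liouville's theorem preserves these conditions. The moments $(\rho,j,\Pi)=\int(1,v,v^2)\,h\,dv$ obey

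$$\partial_t\rho+\partial_xj=0,\qquad \partial_tj+\partial_x\Pi=F\rho.$$

At given $\rho$, the velocity variance is smallest when $h=1$ on an interval of length $\rho$. This gives the standard "waterbag" bound on the pressure,

$$\rho\Pi-j^2\ge\rho^4/12.\tag{13}$$

We label each position by the mass ahead of it, $M(x,t)=\delta+\int_x^\infty\rho\,dx'$. We then assign to it the point $y$ of the bucket that has the same area ahead of it, $2\int_{y_1}^yc\,ds=M$. This point ranges over an interval $[y_-,y_+]$ inside $(y_1,y_2)$, which depends only on $a$ and $\delta$. The weight $\psi$ becomes a smooth function of $M$, with $\psi_M=b/(2c^4)>0$. Define

$$Z(t)=\frac1\Psi\int x\,\psi(M)\rho\,dx,\qquad \Psi=\int\psi(M)\rho\,dx=2\int_{y_-}^{y_+}\tau\,dy.\tag{14}$$

Since $\partial_tM=j$ and $\partial_xM=-\rho$, we have $\Psi\dot Z=\int\psi j\,dx$. Thus $Z$ and $\dot Z$ are averages of position and velocity with the probability density $\psi h/\Psi$, which favors the rear of the cloud. For a weight linear in $M$, $\dot Z$ is essentially the interaction functional used in Bony and Morawetz estimates [14,15]. The particular weight (7) is what makes the estimate sharp here. Differentiating once more and integrating by parts gives

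$$\Psi\ddot Z=\int\left[\psi F\rho-\psi_M(\rho\Pi-j^2)\right]dx\le\int\left[\psi F\rho-\tfrac1{12}\psi_M\rho^4\right]dx.\tag{15}$$

A drive that compresses the cloud onto the point of largest force pays for it through the last term.

By Eq. (2), $\int\psi F\rho\,dx$ is at most the supremum over $\xi$ of $\int\psi f(\xi-x)\rho\,dx$, this supremum being nonnegative. It therefore suffices to bound Eq. (15) for one beam at an arbitrary position $\xi$. Set $Y=\xi-x$ and $\sigma=dy/dY=\rho/(2c)\ge0$. The right side of Eq. (15) becomes

$$2\int\left[\tau f(Y)\sigma-\tfrac13b\sigma^4\right]dY.$$

Young's inequality gives $\frac13\sigma^4+G_Y\ge\frac43\sigma G_Y^{3/4}$, and Eq. (8) gives $d(bG)/dY=bG_Y+\sigma(\tau f'G+bG_y)$. Together they imply

$$\tau f(Y)\sigma-\tfrac13b\sigma^4\le\frac{d(bG)}{dY}+\sigma\left[\tau f(y)-\tfrac13b\right]-\sigma\tau R.$$

We discard the last term by Eq. (12) and integrate over $Y$, obtaining

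$$\ddot Z\le a_\delta\equiv\frac2\Psi\left[\int_{y_-}^{y_+}\left(\tau f-\tfrac13b\right)dy+C\,\frac{b(y_-)}{y_-}+C\,\frac{b(y_+)}{y_+}\right].\tag{16}$$

The number $a_\delta$ is independent of the drive, of the cloud and of time. As $\delta\to0$, both $b(y_+)$ and $b(y_-)/y_-\le\tau(y_-)$ tend to zero. Equation (9) then shows that $a_\delta\to a$.

To finish, choose a compact set $K\subset S$ of area greater than $A(a)-2\delta$, and take the initial $h$ supported within a distance $\epsilon$ of $K$. Since $\partial_xF$ is bounded, its trajectories stay within $O(\epsilon)$ of trajectories from $K$ up to time $T$. Integrating Eq. (16) once and twice, and letting $\epsilon\to0$ and then $\delta\to0$, proves Eq. (5). For Eq. (6), suppose that $\dot Z(T)>v_0+\epsilon$, and consider the last time at which $\dot Z=v_0+\epsilon$. From then on $\dot Z>0$, so $d(\dot Z^2)/dt\le2a_\delta\dot Z$. Hence $\dot Z(T)^2\le(v_0+\epsilon)^2+2a_\delta[d+O(\epsilon)]$, and the same limits complete the proof.

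We can now find the highest energy available at a given yield. Let the initial distribution occupy bound orbits of the stationary tweezer and be a nonincreasing function of energy. Let $A_\eta$ be the area of the orbit that encloses a fraction $\eta<1$ of the atoms. Every set containing that fraction has area at least $A_\eta$. Assume $A_\eta\le A(a_c)$, and define $a_\eta$ by

$$A(a_\eta)=A_\eta.\tag{17}$$

Let $E_\eta(d)$ be the supremum, over all drives, of the forward kinetic energy that a fraction $\eta$ can reach or exceed simultaneously while staying within a track of length $d$. Bound atoms have $|v(0)|\le\sqrt2$. In laboratory units, we obtain

$$E_\eta(d)\le ma_\eta d+U_0,\qquad \lim_{d\to\infty}\frac{E_\eta(d)}{d}=ma_\eta.\tag{18}$$

The inequality is Eq. (6). The limit is reached by a slow ramp, of the kind suggested in [6], followed by uniform acceleration. To see this, take any $a<a_\eta$ and raise $\ddot\xi$ smoothly from $0$ to $a$ in a time $T_r$. Every intermediate bucket has area at least $A(a)>A_\eta$, so the orbits of area $A_\eta$ stay away from the separatrix. Under this condition, the adiabatic theorem for one degree of freedom [16] states that the area of the instantaneous orbit through an atom changes by $O(1/T_r)$. For a large $T_r$, independent of $d$, the boundary of the initial region therefore ends inside the bucket, and so does its interior. Holding $\ddot\xi=a$ then gives all these atoms the energy $mad-O(\sqrt d)$. Letting $a\to a_\eta$ proves the limit.

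The temperature dependence is explicit for a cold cloud. Near its maximum, $f\simeq a_{\max}[1-(y-1)^2]$. Writing $\kappa=1-a/a_{\max}$ and $y=1+\zeta\sqrt\kappa$, we find $W\simeq a_{\max}\kappa^{3/2}(1-\zeta)^2(\zeta+2)/3$. In our reduced units this gives $A\simeq\frac{24}5\sqrt{2a_{\max}}\,\kappa^{5/4}$. A Boltzmann cloud whose thermal energy is a small fraction $\theta$ of $U_0$ has $A_\eta\simeq-2\pi\theta\ln(1-\eta)$. To leading order in $\theta$, therefore,

$$\frac{a_\eta}{a_{\max}}\simeq1-1.15\left[\theta\ln\frac1{1-\eta}\right]^{4/5}.\tag{19}$$

The temperature of 420 nK and depth of 13 μK in [3] correspond to $\theta=0.032$. Since $A(a_c)\approx1$, our range covers yields up to about 99% for this cloud, and higher yields for colder ones. At 90% yield, Eq. (19) gives $a_\eta\approx0.86\,a_{\max}$, or 23 m/s². On a long track, the optimal energy is 4/3 of that from a linear ramp ending at the same acceleration. On a track as short as that of [3], the upper bound in Eq. (18) still holds, but we do not claim that it is attained.

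The same result limits rest-to-rest transport. Suppose that a fraction $\eta$ is carried as one cloud, lying in windows of a fixed length $\ell$ at times $0$, $T/2$ and $T$. Let the first and last windows have centers $d$ apart, and let $|v|\le v_0$ at both ends. We apply Eq. (5) to the first half of the motion. We also apply it to the second half after reversing time and reflecting $x$, which maps drives to drives. Adding the two bounds gives

$$d\le2\ell+v_0T+\tfrac14a_\eta T^2.\tag{20}$$

Conversely, let $\ell$ and $v_0$ be large enough to contain the cloud, and take $a<a_\eta$. Slow ramps of $\ddot\xi$ through the values $0,a,-a,0$, separated by two equal holds, carry these atoms a distance $aT^2/4-O(T)$. The shortest transport time is thus asymptotic to $2\sqrt{d/a_\eta}$, which is strictly longer than the peak-force limit $2\sqrt{d/a_{\max}}$.

Some restriction such as Eq. (4) is necessary. A beam widened by a factor $\mu>1$ at fixed integrated intensity is a drive of the form (2), and its bucket has area $\sqrt\mu\,A(\mu^2a)$. Since $A(0^+)$ is finite, this exceeds $A(a)$ for small $a$. Our proof stops at $a_c$, below which the front of the bucket is pulled backward by the beam, and we have not located the true crossover. The model also excludes tunneling, collisions within the cloud, and exchange of phase-space area with the transverse motion.

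In conclusion, we have obtained the optimal energy per unit length of a Gaussian tweezer accelerator at prescribed yield, among all ways of steering, modulating and dividing the beam. Within the model and the range (4), it is set by equating the area of the cloud to that of the bucket. Further gains in a long collider must therefore come from a stronger tweezer or a cloud of smaller longitudinal phase-space area.
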